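\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fp}{\mathfrak p}

\begin{document}

\title[Exceptional poles of exterior square $L$-functions]
{Exceptional poles of archimedean exterior square $L$-functions}
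\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F70; Secondary 22E45}
\keywords{Jacquet--Shalika integrals, exceptional poles, Shalika models}

\begin{abstract}
We determine the exceptional poles, at every level, of the twisted
Jacquet--Shalika integrals of every irreducible generic representation of
$\GL_{2n}(\R)$ and $\GL_{2n}(\C)$. They are characterized by Shalika
functionals with polynomial coefficients, and also by explicit conditions
on the Langlands parameter. In particular, a generic representation has a
Shalika model exactly when $0$ is an exceptional pole of level zero. In
general position we deduce the Cogdell--Piatetski-Shapiro factorization of
the exterior square $L$-function.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

A pole of a family of local zeta integrals is exceptional when its leading
Laurent coefficient depends only on the germ of the Schwartz function at
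the origin. The notion is due to Cogdell and Piatetski-Shapiro, who
combined it with derivatives to compute $p$-adic Rankin--Selberg factors
\cite{CPS2017} and proposed a similar treatment of the exterior square
\cite{CPS1994}. Over $p$-adic fields the latter was carried out by Jo
\cite{Jo2020}.

Over an archimedean field an exceptional pole has a level, introduced by
Chai \cite{Chai2015}. Exceptional poles of all levels were characterized by
equivariant functionals in \cite{JNY2026} for Rankin--Selberg integrals
over $\R$, and in \cite{Yad2026} for Asai integrals. Both papers list the
poles explicitly for representations in general position. The exterior
square case has remained open. Jiang, Liu, Sun and Tian \cite{JLST2026}
established the functional equation of the Jacquet--Shalika integrals
\cite{JS1990}, and Jo and Yadav \cite{JY2026} showed that the untwisted
$L$-factor is a finite sum of these integrals. In \cite[Section~6]{JY2026}
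they point to two further problems: to detect Shalika models by means of
the integrals, and to study the exceptional poles. We solve both, over $\R$
and $\C$, for all generic representations and all twists.

Let $F=\R$ or $\C$, let $\psi$ be a nontrivial unitary character of $F$,
and let $\eta$ be a character of $F^\times$. The Shalika subgroup
$S\subset\GL_{2n}(F)$ and its character $\theta_\eta$ are given by
\[
h(g,X)=\begin{pmatrix}g&Xg\\0&g\end{pmatrix},\qquad
\theta_\eta(h(g,X))=\eta(\det g)\psi(\tr X),
\]
where $g\in\GL_n(F)$ and $X\in M_n(F)$. Let $\pi$ be an irreducible generic
representation of $\GL_{2n}(F)$. For $W$ in the Whittaker model
$\cW(\pi,\psi)$ and $\Phi$ in the Schwartz space $\cS$ of $F^n$, put
\[
J(s,W,\Phi)=\int_{N_n\backslash\GL_n(F)}\int_{\mathfrak b_n\backslash M_n(F)}
W(\sigma h(g,X))\,\theta_\eta(h(g,X))^{-1}\,\Phi(e_ng)\,|\det g|^s\,dX\,dg.
\]
Here $N_n$ is the upper unitriangular group, $\mathfrak b_n$ is the space of
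upper triangular matrices, $e_n=(0,\dots,0,1)$, and $\sigma$ is the matrix
of the permutation $i\mapsto2i-1$, $n+i\mapsto 2i$ $(1\le i\le n)$.

Let $\cS^m\subset\cS$ consist of the functions vanishing to order at least
$m$ at $0$. Suppose that the largest order of a pole of these integrals at
$s_0$ is $d\ge1$, and put
\[
B_{s_0}(W,\Phi)=\lim_{s\to s_0}(s-s_0)^dJ(s,W,\Phi).
\]
Then $s_0$ is an \emph{exceptional pole of level $m$} if $B_{s_0}$ is zero
on $\cW(\pi,\psi)\times\cS^{m+1}$ and nonzero on
$\cW(\pi,\psi)\times\cS^m$. Let $\cP_m$ be the space of complex-valued
homogeneous polynomials of degree $m$ on the real vector space $F^n$. The
element $h(g,X)$ acts on $\cS$ and on $\cP_m$ through $x\mapsto xg$. For
$F=\R$ we have $\cP_m=\operatorname{Sym}^m(\C^n)$.

Our answer is expressed through the Langlands parameter. A semisimple
representation $(\phi,V)$ of the Weil group $W_F$ decomposes as
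$V=\bigoplus V^{a,b}$, where $z\in\C^\times$ acts on $V^{a,b}$ by
$z^a\bar z^b$ and $a-b\in\Z$. If $F=\R$, so that
$W_F=\C^\times\sqcup j\C^\times$, define $y\in\GL(V)$ by
\[
yv=e^{\pi ib}\phi(j)v,\qquad v\in V^{a,b}.
\]
For $\eta$ itself, denote the weight by $(\alpha,\beta)$ and the scalar $y$
by $y_\eta$. For complex numbers, we write $x\le x'$ if $x'-x\in\Z_{\ge0}$.
An alternating form $\omega$ on $V$ is \emph{$\eta$-polar} if
\[
\omega(V^{a,b},V^{a',b'})=0\quad\text{unless}\quad
a+a'\le\alpha\ \text{ and }\ b+b'\le\beta,
\]
and if, when $F=\R$, also $\omega(yv,yv')=y_\eta\,\omega(v,v')$. If
$(a_i,b_i)$, $1\le i\le 2n$, are the weights of $\phi$, put
\[
\ell(\phi,\eta)=
\begin{cases}
n\alpha-\sum_ia_i,&F=\R,\\
n(\alpha+\beta)-\sum_i(a_i+b_i),&F=\C.
\end{cases}
\]

\begin{thm}\label{main}
Let $\pi$ be an irreducible generic representation of $\GL_{2n}(F)$ with
parameter $\phi$. Let $s_0\in\C$ and $m\in\Z_{\ge0}$, and put
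$\eta_0=\eta|\cdot|^{-s_0}$. The following are equivalent:
\begin{enumerate}[label=$(\roman*)$]
\item $s_0$ is an exceptional pole of level $m$.
\item $\Hom_S(\pi\otimes\cP_m,\theta_{\eta_0})\ne0$.
\item $\phi$ admits a nondegenerate $\eta_0$-polar form, and
$\ell(\phi,\eta_0)=m$.
\end{enumerate}
When they hold, the order of the exceptional pole equals the order of the
pole of $L(s,\wedge^2\phi\otimes\eta^{-1})$ at $s_0$.
\end{thm}

Proposition~\ref{numerical} turns $(iii)$ into a list of inequalities and
parity conditions. Call $\phi$ \emph{$\eta$-symplectic} if it preserves a
nondegenerate alternating form up to the similitude character $\eta$.

\begin{corollary}\label{shalika}
An irreducible generic representation $\pi$ of $\GL_{2n}(F)$ satisfies
$\Hom_S(\pi,\theta_\eta)\neq0$ if and only if $0$ is an exceptional pole of
level $0$. In that case $W\mapsto B_0(W,\Phi)$ is a nonzero Shalika
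functional for every $\Phi$ with $\Phi(0)\ne0$.
\end{corollary}

Geng \cite{Geng2025} proved that the first condition in
Corollary~\ref{shalika} is equivalent to $\phi$ being $\eta$-symplectic. His
necessary condition also holds for nongeneric representations, and we use
it in that generality.

The Rankin--Selberg and Asai analogues of $(ii)\Rightarrow(i)$ are deduced
in \cite{JNY2026,Yad2026} from multiplicity one theorems valid at every
value of $s$. We use no such theorem. As in those papers, we filter tensor
products of $\pi$ with finite-dimensional representations. To prove
$(ii)\Rightarrow(iii)$, we locate the constituents, which need not be
generic, in the parameter spaces of Adams, Barbasch and Vogan. To prove
$(iii)\Rightarrow(i)$, we first treat symplectic parameters by comparing
pole orders. By the functional equation, the dual integral is then a
multiple of the integral of $\Phi$. We reach the general case by multiplying
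Whittaker functions by entries of the last row, so that the dual integral
becomes integration against a polynomial. Such translation of zeta integrals
is familiar from work on period relations; see \cite{JST2019}.

Our second theorem is the archimedean counterpart of the factorization in
\cite{Jo2020}. Its terms are defined in Section~\ref{s5}. A representation
$\pi$ in general position is separated, and $\mathcal D(\pi)$ is then the set
of irreducible constituents of its derivatives of positive even degree.

\begin{thm}\label{factorization}
If $\pi$ is a separated representation of $\GL_N(F)$, $N\ge2$, with
parameter $\phi$, then
\[
L(s,\wedge^2\phi\otimes\eta^{-1})^{-1}
=\underset{\tau\in\mathcal D(\pi)}{\operatorname{l.c.m.}}
\left\{L_{\mathrm{ex}}(s,\tau,\wedge^2\otimes\eta^{-1})^{-1}\right\}.
\]
\end{thm}

Section~\ref{s2} collects the results that we quote. Section~\ref{s3}
relates equivariant functionals to polar forms and makes $(iii)$ explicit.
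The proof of Theorem~\ref{main} is completed in Section~\ref{s4}, and
Theorem~\ref{factorization} is proved in Section~\ref{s5}.

\section{Notation and Preliminaries}\label{s2}

Put $G_k=\GL_k(F)$ and $G=G_{2n}$, and let $P_k\subset G_k$ be the subgroup
of matrices with last row $e_k$. The absolute value $|\cdot|$ is the
normalized one. Representations of $G_k$ are Casselman--Wallach
representations, and all functionals are continuous. After replacing $\eta$
by $\eta|\cdot|^{-s_0}$, \emph{we assume from now on that $s_0=0$.}

\subsection*{Parameters}
For $F=\R$, the operator $y$ maps $V^{a,b}$ to $V^{b,a}$, its square acts on
$V^{a,b}$ by $e^{2\pi ia}$, and it is compatible with duals and tensor
products. If $\zeta^2=e^{2\pi it}$, let $\chi(t,\zeta)$ be the character of
weight $(t,t)$ with $y=\zeta$. Thus $x\mapsto x$ is $\chi(1,1)$, and
$|\cdot|$ is $\chi(1,-1)$. For $a\ge b$, let $\delta(a,b)$ be the
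representation of $W_\R$ induced from $z^a\bar z^b$. It is irreducible unless
$a=b$, and $y$ has two opposite eigenvalues on it. We use the same symbols
for the corresponding representations of $G_1$ and $G_2$.

Let $E(\phi,\eta)$ be the space of $\eta$-polar forms.

\begin{lemma}\label{order}
The order of the pole of $L(s,\wedge^2\phi\otimes\eta^{-1})$ at $0$ is
$\dim E(\phi,\eta)$. If $E(\phi,\eta)$ contains a nondegenerate form, then
$\ell(\phi,\eta)\in\Z_{\ge0}$.
\end{lemma}

\begin{proof}
For any parameter $U$, the order of the pole of $L(s,U)$ at $0$ is the
dimension of $\bigoplus_{a,b\le0}U^{a,b}$ if $F=\C$, and of the subspace fixed
by the involution $y$ if $F=\R$. It suffices to check this for irreducible
$U$. The factor of $z^a\bar z^b$, or of $\delta(a,b)$, is
$\Gamma_\C(s+\max(a,b))$, which has a pole at $0$ exactly when $a,b\le0$.
The factor of $\operatorname{sgn}^\epsilon|\cdot|^t$ is
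$\Gamma_\R(s+t+\epsilon)$, which has a pole at $0$ exactly when $t\le0$ and
$(-1)^{t+\epsilon}=1$. For $U=\wedge^2\phi\otimes\eta^{-1}$, the space just
described is dual to $E(\phi,\eta)$.

If $\omega$ is nondegenerate, some term of its Pfaffian in a weight basis is
nonzero. Adding the corresponding inequalities proves the last assertion.
\end{proof}

For $c\in\C/\Z$ and $x\in\C$, put
\[
V_c=\bigoplus_{a\in c}V^{a,b},\qquad
\cF^x=\bigoplus_{a\ge x}V^{a,b},\qquad
\overline\cF{}^x=\bigoplus_{b\ge x}V^{a,b},\qquad M=\prod_c\GL(V_c).
\]
We attach the following data to $\phi$.
\begin{itemize}
\item If $F=\R$, let $\fp(\phi)=\cF$ and $\widetilde M=M$, and let $K\subset M$
be the centralizer of $y$. The \emph{exponents} of $\phi$ are the numbers
$a_i$. Its \emph{type} consists of their multiset and the conjugacy class of
$y$.
\item If $F=\C$, let $\fp(\phi)=(\cF,\overline\cF)$ and
$\widetilde M=M\times M$, and let $K$ be the diagonal. The \emph{exponents}
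are the $a_i$ and the $b_i$, and the \emph{type} consists of these two
multisets.
\end{itemize}
The exponents give the infinitesimal character. The orbit
$\cX(\phi)=\widetilde M\cdot\fp(\phi)$ is a product of partial flag varieties,
on which $K$ has finitely many orbits. A parameter $\phi'$ of the same type
can be realized on $V$ with the same $V_c$ and, if $F=\R$, the same $y$. It
therefore determines a $K$-orbit $K\fp(\phi')\subset\cX(\phi)$.

Let $I(\phi)$ be the representation parabolically induced from the
essentially square-integrable representations attached to the irreducible
summands of $\phi$, taken in some order. Its composition factors do not
depend on the order. For general linear groups, the results of
\cite[Chapter~6 and Proposition~1.11]{ABV1992} read as follows.

\begin{thm}[Adams--Barbasch--Vogan]\label{ABV}
The map $\phi'\mapsto K\fp(\phi')$ is a bijection from the classes of
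parameters of the same type as $\phi$ onto the $K$-orbits in $\cX(\phi)$. The
irreducible representation with parameter $\phi'$ is a composition factor of
$I(\phi)$ if and only if $\phi'$ has the same type as $\phi$ and
$\fp(\phi)\in\overline{K\fp(\phi')}$.
\end{thm}

An irreducible representation with parameter $\phi$ is generic if and only
if $I(\phi)$ is irreducible \cite{Kos1978,Vog1978}. By Theorem~\ref{ABV}, this
means that $K\fp(\phi)$ is open. Hence \emph{each type contains exactly one
generic parameter}. By the irreducibility criterion of \cite{SV1980}, this
parameter has the following form on each $V_c$. Let $d=\dim V_c$, and list
the exponents in $c$ as $a_1\ge\dots\ge a_d$ and, if $F=\C$,
$b_1\ge\dots\ge b_d$. For $F=\C$,
\begin{equation}\label{genC}
V_c=\bigoplus_{i=1}^d z^{a_i}\bar z^{\,b_{d+1-i}}.
\end{equation}
For $F=\R$, let the eigenvalues $\zeta$ and $-\zeta$ of $y$ on $V_c$ have
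multiplicities $p\ge q$. Then
\begin{equation}\label{genR}
V_c=\bigoplus_{i=1}^q\delta(a_i,a_{d+1-i})\oplus
\bigoplus_{i=q+1}^p\chi(a_i,\zeta).
\end{equation}
In the real case, put $w(i)=i$ for $q<i\le p$ and $w(i)=d+1-i$ otherwise. We
fix a basis $v_1,\dots,v_d$ of $V_c$ such that $v_i$ has weight
$(a_i,a_{w(i)})$ and $yv_i\in\C v_{w(i)}$.

\subsection*{Zeta integrals and Shalika functionals}
The space of Whittaker functionals on $I(\phi)$ is one-dimensional. For $W$
in the resulting space $\cW(I(\phi),\psi)$, put
\[
\Lambda_s(W,\Phi)=\frac{J(s,W,\Phi)}{L(s,\wedge^2\phi\otimes\eta^{-1})}.
\]
We write $J'$ and $\Lambda'$ for the same objects formed with
$(\eta^{-1},\psi^{-1})$.

\begin{thm}[{\cite[Theorem~1.1]{JLST2026}}]\label{JLST}
For every $I(\phi)$, the integrals converge absolutely for
$\operatorname{Re}(s)$ large, and $\Lambda_s(W,\Phi)$ is entire. If the
inducing data are twisted by $|\det|^{u_i}$ and $W$ comes from a vector $f$
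of the compact picture, then $\Lambda_s(W,\Phi)$ is continuous in
$(s,u,f,\Phi)$ and holomorphic in $(s,u)$. For irreducible generic $\pi$,
there is a linear bijection $W\mapsto W^*$ from $\cW(\pi,\psi)$ to
$\cW(\pi^\vee,\psi^{-1})$ such that
\begin{equation}\label{FE}
\Lambda'_{1-s}(W^*,\widehat\Phi)
=\varepsilon(s,\wedge^2\phi\otimes\eta^{-1},\psi)\,\Lambda_s(W,\Phi),
\end{equation}
where $\widehat\Phi$ is the Fourier transform of $\Phi$.
\end{thm}

\begin{thm}[{\cite[Theorem~1.2(A)]{Geng2025}}]\label{Geng}
If $\tau$ is any irreducible representation of $G$ with
$\Hom_S(\tau,\theta_\eta)\ne0$, then its parameter is $\eta$-symplectic.
\end{thm}

The implication $(i)\Rightarrow(ii)$ of Theorem~\ref{main} is proved as in
\cite{Chai2015,Yad2026}. For $h\in S$ we have
\[
J(s,hW,h\Phi)=\theta_{\eta|\cdot|^{-s}}(h)J(s,W,\Phi).
\]
Hence $B_0$ is $\theta_\eta$-equivariant. It is continuous by
Theorem~\ref{JLST} and Cauchy's formula. At an exceptional pole of level $m$
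it induces a nonzero functional on $\pi\otimes(\cS^m/\cS^{m+1})$, and Taylor
expansion identifies $\cS^m/\cS^{m+1}$ with $\cP_m$.

\section{Equivariant Functionals and Polar Forms}\label{s3}

Let $\cL$ be the space of complex-valued $\R$-linear forms on the row space
$F^{2n}$, with $G$ acting by right translation. It is the standard
representation $\C^{2n}$ if $F=\R$, and the sum of the standard
representation and its conjugate if $F=\C$.

A \emph{shift} of $\phi$ is a parameter obtained by changing one irreducible
summand in one of the following ways. A character is multiplied by
$x\mapsto x$ or, if $F=\C$, by $x\mapsto\bar x$. A summand $\delta(a,b)$ with
$a>b$ is replaced by $\delta(a+1,b)$ or $\delta(a,b+1)$. Thus a shift raises
one exponent by $1$, and every exponent can be raised in this way.

\begin{lemma}\label{shift}
The representation $I(\phi)\otimes\cL$ has a finite filtration whose
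quotients are the $I(\phi')$, where $\phi'$ runs over the shifts of $\phi$.
Each $\phi'$ can be realized on $V$, with the same $V_c$ and the same $y$, so
that its filtrations satisfy
\begin{equation}\label{incl}
\cF^x\subset\cF'^x,\qquad\overline\cF{}^x\subset\overline\cF{}'^x
\qquad(x\in\C).
\end{equation}
In particular, $E(\phi',\eta)\subset E(\phi,\eta)$.
\end{lemma}

\begin{proof}
As a module for the inducing parabolic subgroup, $\cL$ is filtered by the
standard representations of the blocks and, for $F=\C$, their conjugates.
The first assertion follows from the tensor identity, exactness of
induction, and the decomposition
$\delta(a,b)\otimes\C^2\cong\delta(a+1,b)\oplus\delta(a,b+1)$ for $\GL_2(\R)$
and $a>b$; see \cite[Section~3]{JNY2026}.

For the second assertion, keep the weight basis and the operator $y$, and
raise the relevant exponent. For $F=\R$ this does produce $\phi'$, because
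$x\mapsto x$ has $y=1$, and $y$ interchanges the two weight lines of
$\delta(a,b)$. No weight of a basis vector decreases, which gives
\eqref{incl} and the last assertion.
\end{proof}

\begin{prop}\label{necessary}
Let $\pi$ be irreducible and generic, with parameter $\phi$. If
$\Hom_S(\pi\otimes\cP_m,\theta_\eta)\ne0$, then $\phi$ admits a nondegenerate
$\eta$-polar form and $\ell(\phi,\eta)=m$.
\end{prop}

\begin{proof}
The action of the positive scalar matrices gives $\ell(\phi,\eta)=m$.

For any parameter $\varphi$, let $\cY(\varphi)\subset\cX(\varphi)$ be the set
of points $\cF$, or $(\cF,\overline\cF)$, for which there is a nondegenerate
alternating form $\omega$ with the following properties:
\begin{itemize}
\item $\omega(\cF^x,\cF^{x'})=0$ unless $x+x'\le\alpha$;
\item if $F=\C$, then $\omega(\overline\cF{}^x,\overline\cF{}^{x'})=0$ unless
$x+x'\le\beta$;
\item if $F=\R$, then $\omega(yv,yv')=y_\eta\,\omega(v,v')$.
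\end{itemize}
This set is $K$-stable. It contains $\fp(\varphi)$ if and only if $\varphi$
admits a nondegenerate $\eta$-polar form. (For $F=\R$, the condition on
$b+b'$ follows from the one on $a+a'$ by applying $y$.)

We claim that, for every irreducible $\tau$ with parameter $\varphi$,
\begin{equation}\label{claim}
\Hom_S(\tau\otimes\cL^{\otimes m},\theta_\eta)\ne0
\quad\Longrightarrow\quad\fp(\varphi)\in\overline{\cY(\varphi)},
\end{equation}
where the closure is taken in the complex topology. For $m=0$ this follows
from Theorem~\ref{Geng}.

Let $m\ge1$. Restricting the functional along a composition series of
$\tau\otimes\cL$, we find a composition factor $\tau'$ with
$\Hom_S(\tau'\otimes\cL^{\otimes(m-1)},\theta_\eta)\ne0$. By
Lemma~\ref{shift}, $\tau'$ is a composition factor of $I(\varphi')$ for some
shift $\varphi'$ of $\varphi$. By induction, the orbit attached to $\tau'$ lies
in $\overline{\cY(\varphi')}$. By Theorem~\ref{ABV}, so does $\fp(\varphi')$.
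Since $\cX(\varphi')$ is homogeneous under $\widetilde M$, there is a sequence
$g_k\to1$ in $\widetilde M$ with $g_k\fp(\varphi')\in\cY(\varphi')$. The
inclusions \eqref{incl} persist after translation by $g_k$. Hence a form that
serves for $g_k\fp(\varphi')$ also serves for $g_k\fp(\varphi)$. Thus
$g_k\fp(\varphi)\in\cY(\varphi)$, and \eqref{claim} follows.

The subspace $0\oplus F^n$ of $F^{2n}$ is $S$-stable. Restricting linear
forms to it and multiplying them gives an $S$-equivariant surjection
$\cL^{\otimes m}\to\cP_m$. So \eqref{claim} applies to $\pi$. The orbit
$K\fp(\phi)$ is open, and therefore meets $\cY(\phi)$. Since $\cY(\phi)$ is
$K$-stable, it contains $\fp(\phi)$.
\end{proof}

We now make condition $(iii)$ explicit. For $c\in\C/\Z$ put $c'=\alpha-c$.
We use the notation of \eqref{genC} and \eqref{genR} for $V_c$, and write
$a_i'$, $b_i'$ for the decreasing lists of exponents in $c'$. If $F=\R$ and
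$c=c'$, then $y^2=\pm y_\eta$ on $V_c$.

\begin{prop}\label{numerical}
For a generic parameter $\phi$, the following are equivalent.
\begin{enumerate}[label=$(\alph*)$]
\item $\phi$ admits a nondegenerate $\eta$-polar form.
\item The following hold for every class $c$.
\begin{enumerate}[label=\textup{(N\arabic*)}]
\item $\dim V_{c'}=\dim V_c=d$, this number is even if $c=c'$, and
$a_i+a'_{d+1-i}\le\alpha$ for all $i$. If $F=\C$, also
$b_i+b'_{d+1-i}\le\beta$ for all $i$.
\item If $F=\R$, then $y|_{V_{c'}}$ and $y_\eta(y|_{V_c})^{-1}$ have the same
eigenvalues with the same multiplicities.
\item If $F=\R$, $c=c'$ and $y^2=y_\eta$ on $V_c$, then $p$ and $q$ are even,
and $a_i+a_{d-i}\le\alpha$ for every odd $i<q$.
\end{enumerate}
\item There is a generic $\eta$-symplectic parameter $\phi_0$ whose type is
obtained from that of $\phi$ by adding nonnegative integers to the exponents,
the class of $y$ being unchanged.
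\end{enumerate}
In $(c)$, the sum of the integers added is $\ell(\phi,\eta)$.
\end{prop}

\begin{proof}
$(a)\Rightarrow(b)$. A nondegenerate polar form $\omega$ pairs $V_c$ perfectly
with $V_{c'}$. The spaces $\cF^{a_i}$ and $\cF^{a'_{d+1-i}}$ have dimensions at
least $i$ and $d+1-i$, so they are not orthogonal. The same applies to
$\overline\cF$. This gives (N1), and the equivariance under $y$ gives (N2).

In the situation of (N3), the two eigenspaces of $y$ in $V_c$ are orthogonal.
They are therefore nondegenerate, and $p$ and $q$ are even. Suppose that
$i<q$ and $a_i+a_{d-i}>\alpha$. Then $U=\langle v_1,\dots,v_i\rangle$ is
orthogonal to the $y$-stable space $Z=\langle v_{i+1},\dots,v_{d-i}\rangle$.
Hence $V_c$ is the orthogonal direct sum of $U\oplus yU$ and $Z$, and
$U\oplus yU$ is nondegenerate. Each eigenspace of $y$ in $U\oplus yU$ has
dimension $i$, so $i$ is even.

$(b)\Rightarrow(c)$. We define $\phi_0$ class by class. For each pair
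$\{c,c'\}$ with $c\ne c'$, keep $V_c$ and replace $V_{c'}$ by
$V_c^\vee\otimes\eta$. The latter is generic, and it has a type of the required
kind by (N1) and (N2).

Let $c=c'$ and $d=2r$. In the situation of (N3), first raise $a_{d+1-i}$ to
$a_{d-i}$ for every odd $i<q$. Then, in all cases, replace $a_i$ by
$\alpha-a_{d+1-i}$ for $1\le i\le r$. By (N1) and (N3), no exponent has
decreased. The new list is still decreasing, because $a_{r+1}$ is unchanged
and $\alpha-a_{r+1}\ge a_{r+1}$ by (N1). If $F=\C$, treat the $b_i$ in the same
way, with $\beta$ in place of $\alpha$. The generic parameter of the new type
is $\eta$-symplectic, for the following reasons.
\begin{itemize}
\item If $F=\C$, the summands of \eqref{genC} with indices $i$ and $d+1-i$
have product $\eta$.
\item If $F=\R$ and $\zeta^2=-y_\eta$, then $p=q$ by (N2). Each summand of
\eqref{genR} is some $\delta(a,\alpha-a)$, whose determinant is
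$\chi(\alpha,-\zeta^2)=\eta$.
\item If $F=\R$ and $\zeta^2=y_\eta$, the summands
$\delta=\delta(a,\alpha-a)$ occur in equal pairs and satisfy
$\delta^\vee\otimes\eta\cong\delta$. The characters with indices $i$ and
$d+1-i$ have product $\chi(\alpha,\zeta^2)=\eta$.
\end{itemize}

$(c)\Rightarrow(a)$. Realize $\phi_0$ on $V$ with the same $V_c$ and $y$ as
$\phi$. Lowering the exponents of a weight basis gives a point
$\fp\in\cX(\phi)$ whose filtrations are contained in those of $\fp(\phi_0)$.
For $g\in\widetilde M$ near $1$, the point $g\fp(\phi_0)$ lies in the open
orbit, which is contained in $\cY(\phi_0)$. Hence $g\fp\in\cY(\phi)$. Thus
$\cY(\phi)$ has interior points, and so it contains the open dense orbit.

The last assertion holds because $\ell(\phi_0,\eta)=0$.
\end{proof}

The inequalities in (N3) do not follow from the other conditions. For
$\eta=1$, the parameter $\delta(2,-2)\oplus\delta(1,-1)\oplus1\oplus1$ satisfies
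(N1), (N2) and the parity condition, and its exterior square $L$-factor has a
pole at $0$. However, $a_1+a_5=1$, so by Theorem~\ref{main} this pole is not
exceptional.

\begin{lemma}\label{dual}
If a generic parameter $\phi$ admits a nondegenerate $\eta$-polar form
$\omega$, then $L(s,\wedge^2\phi^\vee\otimes\eta)$ is holomorphic at $s=1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{order}, we must show that every
$\omega'\in E(\phi^\vee,\eta^{-1}|\cdot|^{-1})$ is zero. View the forms as maps
$\omega:V\to V^*$ and $\omega':V^*\to V$, and put $T=\omega'\omega$. The form
$\omega$ links exponents with $a+a'\le\alpha$, while $\omega'$ links exponents
of $V$ with $a'+a''\ge\alpha+1$. The same holds for the second exponents, with
$\beta$ in place of $\alpha$. Therefore
\[
T(V^{a,b})\subset\bigoplus_{a''\ge a+1,\ b''\ge b+1}V^{a'',b''}.
\]
For $F=\C$, this and \eqref{genC} give $T=0$.

For $F=\R$, the coefficient of $v_k$ in $Tv_l$ can be nonzero only if $k<l$ and
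$w(k)<w(l)$. This forces $q<k,l\le p$. On these basis vectors $y$ is the scalar
$\zeta$, so $T$ commutes with $y$. On the other hand, $\omega$ and $\omega'$
transform under $y$ by $y_\eta$ and $-y_\eta^{-1}$, so $y^{-1}Ty=-T$. Hence
$T=0$ in this case too. Since $\omega$ is invertible, $\omega'=0$.
\end{proof}

\section{Proof of the Main Theorem}\label{s4}

For a Whittaker function $W$ and $\xi\in\cL$, put
\[
\mu(W\otimes\xi)(g)=W(g)\,\xi(e_{2n}g),\qquad g\in G.
\]
This function transforms on the left under $N_{2n}$ as $W$ does, and $\mu$ is
$G$-equivariant. The last row of $\sigma h(g,X)$ is $(0,e_ng)$. Writing
$\xi^\flat(x)=\xi(0,x)$ for $x\in F^n$, we obtain
\begin{equation}\label{mult}
J(s,\mu(W\otimes\xi),\Phi)=J(s,W,\xi^\flat\Phi).
\end{equation}
The next lemma is in the spirit of Kostant's results on tensor products of
Whittaker modules \cite{Kos1978}.

\begin{lemma}\label{raise}
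Let $\rho$ and $\rho'$ be irreducible generic representations of $G$. Suppose
that the type of $\rho'$ is obtained from that of $\rho$ by raising one
exponent by $1$. Then $\cW(\rho',\psi)\subset\mu(\cW(\rho,\psi)\otimes\cL)$.
\end{lemma}

\begin{proof}
We first prove that $\mu$ is injective on $\rho\otimes\cL$. If $F=\C$, the two
summands of $\cL$ give rise to disjoint sets of infinitesimal characters. So it
suffices to treat one summand $\C^N$, where $N=2n$, with standard basis
$\xi_1,\dots,\xi_N$. Let $E_{ij}$ be the matrix units in the copy of
$\mathfrak{gl}_N(\C)$, inside the complexified Lie algebra of $G$, that acts
nontrivially on this summand. The operator
\[
\Omega=\sum_{i,j}E_{ij}\otimes E_{ji}
\]
on $\rho\otimes\C^N$ commutes with $G$. It differs by a scalar from half the
action of the Casimir element, so it preserves $\ker\mu$.

For a Whittaker functional $\nu$ on $\rho\otimes\C^N$, put
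$\nu_k(v)=\nu(v\otimes\xi_k)$. There is a constant $\kappa\ne0$, determined by
$\psi$, such that
\[
\nu_k\circ E_{ij}+\delta_{jk}\nu_i=\kappa\,\delta_{j,i+1}\nu_k\quad(i<j),
\qquad(\nu\circ\Omega)_k=\sum_j\nu_j\circ E_{kj}.
\]
Let $\nu_r$ be the first nonzero component of $\nu$. It is a Whittaker
functional on $\rho$. Hence the space of all $\nu$ has dimension at most $N$.
For $k<r$, the two formulas give
\[
(\nu\circ\Omega)_k=\kappa\,\delta_{k,r-1}\,\nu_r.
\]
Let $\nu^0$ be $\mu$ followed by evaluation at $1$. Its only nonzero component
is $\nu^0_N$. It follows that the functionals $\nu^0\circ\Omega^k$, $0\le k<N$,
are linearly independent, and so form a basis. They all vanish on $\ker\mu$.
Whittaker functionals extend from subrepresentations, by the exactness theorem
of \cite{CHM2000}. Thus $\ker\mu$ has no nonzero Whittaker functional.

If $\ker\mu\ne0$, contraction gives a nonzero $G$-map
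$\ker\mu\otimes(\C^N)^*\to\rho$, and hence a nonzero Whittaker functional on its
source. The first nonzero component of this functional along an $N_{2n}$-stable
flag of $(\C^N)^*$ is a Whittaker functional on $\ker\mu$. This contradiction
proves injectivity.

Now consider the summand of $\rho\otimes\cL$ whose generalized infinitesimal
character is that of $\rho'$. By Lemma~\ref{shift} and Theorem~\ref{ABV}, it is
nonzero, and all its composition factors have the type of $\rho'$. An
irreducible subrepresentation of it is generic, because $\mu$ is injective. It
is therefore isomorphic to $\rho'$, and its image under $\mu$ is
$\cW(\rho',\psi)$.
\end{proof}

Nonvanishing statements like the following are due to Belt \cite{Belt2011};
see \cite{BP2021} for the Asai case. We include a proof because our
representations need not be unitary.

\begin{lemma}\label{nonzero}
Let $\rho$ be irreducible and generic, with parameter $\phi$. If
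$L(s,\wedge^2\phi\otimes\eta^{-1})$ is holomorphic at $s_1$, then
$\Lambda_{s_1}\ne0$.
\end{lemma}

\begin{proof}
Let $J^0(s,W)$ be the integral obtained from $J(s-1,W,\Phi)$ by omitting $\Phi$
and integrating $g$ only over $N_n\backslash P_n=N_{n-1}\backslash G_{n-1}$. It
depends only on $W|_{P_{2n}}$. We first find $W$ such that its integrand has
compact support and $J^0(s_1,W)\ne0$.

For $1\le k<2n$, embed $G_k$ in the upper left corner of $G$. Let $u(z)$,
$z\in F^k$, be the unipotent matrix with $z$ above the diagonal in column
$k+1$. Then $W(gu(z))=\psi(e_kgz)W(g)$ for $g\in G_k$. Let
$f:F^k\to\cW(\rho,\psi)$ be smooth and compactly supported, with inverse Fourier
transform $\check f$. The integral $\int\rho(u(z))\check f(z)\,dz$ converges by
moderate growth, and its value at $g\in G_k$ is $f(e_kg)(g)$.

Start from $W_0$ with $W_0(1)=1$. Define $W_k$ by this construction, with
$f(x)=f_k(x)\rho(g_x^{-1})W_{k-1}$. Here $f_k\ge0$ is a bump function at $e_k$,
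and $x\mapsto g_x\in G_k$ is a smooth local section with $e_kg_x=x$ and
$g_{e_k}=1$. Then
\[
W_k(pg_x)=f_k(x)W_{k-1}(p),\qquad p\in P_k.
\]
Thus $W_{2n-1}|_{P_{2n}}$ has arbitrarily small support around $1$ modulo
$N_{2n}$, and is nonnegative on a fixed local slice. Take
$W=\rho(\sigma^{-1})W_{2n-1}$. The domain of integration of $J^0$ is an orbit of
an algebraic group in $N_{2n}\backslash P_{2n}$, and so it is locally closed.
If the bumps are small, the integrand therefore has compact support, and its
argument at $s=s_1$ is close to $0$. So $J^0(s,W)$ is entire and
$J^0(s_1,W)\ne0$.

Now let $G_n$ act through $g\mapsto h(g,0)$. For $\operatorname{Re}(s)$ large and
any $W'\in\cW(\rho,\psi)$, the expression
$J^0(s,gW')\,\eta(\det g)^{-1}|\det g|^{s-1}$ depends only on $e_ng$. With
suitable measures, $J(s,W',\Phi)$ is its integral against $\Phi$ over $F^n$. By
\cite{DM1978}, we can write $W=\sum_i\rho(\varphi_i)W'_i$ with finitely many
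$\varphi_i\in C_c^\infty(G_n)$. Hence
\[
J^0(s,W)=L(s,\wedge^2\phi\otimes\eta^{-1})\sum_i\Lambda_s(W'_i,\Phi_{i,s}),
\]
where $\Phi_{i,s}\in C_c^\infty(F^n)$ is the push-forward of
$\varphi_i(g)\eta(\det g)|\det g|^{1-s}dg$ under $g\mapsto e_ng$. The sum on the
right is entire by Theorem~\ref{JLST}. Evaluating at $s_1$ proves the lemma.
\end{proof}

\begin{prop}\label{levelzero}
Let $\pi_0$ be irreducible and generic, with $\eta$-symplectic parameter
$\phi_0$. Then $\Lambda_0$ vanishes on $\cW(\pi_0,\psi)\times\cS^1$.
\end{prop}

\begin{proof}
Splitting off hyperbolic summands, we can write $\phi_0$ as the value at $u=0$
of a family
\[
\phi_u=\bigoplus_{i=1}^k
\left(\varphi_i|\cdot|^{u_i}\oplus\varphi_i^\vee\eta|\cdot|^{-u_i}\right)
\oplus\bigoplus_j\delta_j,\qquad u\in\C^k.
\]
Here the $\varphi_i$ are irreducible, and the $\delta_j$ are pairwise
nonisomorphic irreducible two-dimensional parameters of determinant $\eta$. The
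$\delta_j$ occur only for $F=\R$. Every $\phi_u$ is $\eta$-symplectic.

We have $\delta_j=\delta(a_j,\alpha-a_j)$, where the numbers $a_j-\alpha/2$ are
positive and distinct. Thus, for $u$ in a dense subset of $\C^k$, the exponents
of $\phi_u$ are distinct (within each of the two lists, if $F=\C$). Fix such a
$u$. The shifts $\phi'$ of $\phi_u$ then have distinct infinitesimal characters,
so the filtration of Lemma~\ref{shift} splits:
\[
I(\phi_u)\otimes\cL\cong\bigoplus_{\phi'}I(\phi').
\]
For $W\in\cW(I(\phi_u),\psi)$ and $\xi\in\cL$, the function $\mu(W\otimes\xi)$ is
therefore a sum of elements of the spaces $\cW(I(\phi'),\psi)$. By
\eqref{mult}, Theorem~\ref{JLST} and Lemma~\ref{order}, the order of the pole of
$J(s,W,\xi^\flat\Phi)$ at $0$ is at most $\max_{\phi'}\dim E(\phi',\eta)$.

We have $E(\phi',\eta)\subset E(\phi_u,\eta)$. The larger space contains a
nondegenerate form. The smaller does not, because $\ell(\phi',\eta)=-1$. Hence
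\[
\dim E(\phi',\eta)<\dim E(\phi_u,\eta),
\]
and so $\Lambda_0(W,\xi^\flat\Phi)=0$. The products $\xi^\flat\Phi$ span $\cS^1$.
By the continuity in Theorem~\ref{JLST}, the vanishing persists at $u=0$, where
$I(\phi_0)=\pi_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We proved $(i)\Rightarrow(ii)$ in Section~\ref{s2}, and $(ii)\Rightarrow(iii)$ is
Proposition~\ref{necessary}. Assume $(iii)$. Let $\pi_0$ be the generic
representation with the parameter $\phi_0$ of Proposition~\ref{numerical}$(c)$.
Passing to contragredients reverses the signs of the exponents. Since every
type contains a generic parameter, there are irreducible generic
representations
\[
\rho_0=\pi_0^\vee,\ \rho_1,\ \dots,\ \rho_m=\pi^\vee
\]
such that the type of $\rho_{k+1}$ is obtained from that of $\rho_k$ by raising
one exponent by $1$.

We claim that for every $W\in\cW(\rho_k,\psi^{-1})$ the integrals $J'(s,W,\Phi)$
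are holomorphic at $s=1$, and that there is $Q_W\in\cP_k$ with
\begin{equation}\label{poly}
J'(1,W,\Phi)=\int_{F^n}Q_W(x)\Phi(x)\,dx\qquad(\Phi\in\cS).
\end{equation}
For $k=0$, holomorphy follows from Lemma~\ref{dual} applied to $\phi_0$. By
Proposition~\ref{levelzero} and \eqref{FE}, the functional
$\Phi\mapsto J'(1,W,\widehat\Phi)$ is a multiple of $\Phi(0)=\int\widehat\Phi$.
This is \eqref{poly}.

Suppose that the claim holds for $k$, and let $W\in\cW(\rho_{k+1},\psi^{-1})$. By
Lemma~\ref{raise}, $W=\sum_i\mu(W_i\otimes\xi_i)$ with
$W_i\in\cW(\rho_k,\psi^{-1})$ and $\xi_i\in\cL$. By \eqref{mult},
\[
J'(s,W,\Phi)=\sum_iJ'(s,W_i,\xi_i^\flat\Phi).
\]
So the claim holds for $W$, with $Q_W=\sum_i\xi_i^\flat Q_{W_i}$.

By Lemma~\ref{dual}, $L(s,\wedge^2\phi^\vee\otimes\eta)$ is holomorphic at $1$.
Hence \eqref{FE} and \eqref{poly} give a constant $C\ne0$ such that
\[
\Lambda_0(W,\Phi)=C\int_{F^n}Q_{W^*}(x)\,\widehat\Phi(x)\,dx,
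\qquad W\in\cW(\pi,\psi),\quad Q_{W^*}\in\cP_m.
\]
By Lemma~\ref{nonzero}, applied to $(\pi^\vee,\eta^{-1},\psi^{-1})$ at $s_1=1$,
some $Q_{W^*}$ is nonzero. The integral is the value at $0$ of $D\Phi$, where $D$
is a constant coefficient differential operator, homogeneous of order $m$, which
is nonzero when $Q_{W^*}$ is. Thus $\Lambda_0$ is zero on
$\cW(\pi,\psi)\times\cS^{m+1}$ and nonzero on $\cW(\pi,\psi)\times\cS^m$.

Finally, $L(s,\wedge^2\phi\otimes\eta^{-1})$ has a pole of order
$\dim E(\phi,\eta)\ge1$ at $0$. Since $\Lambda_0\ne0$, this is also the largest
order of a pole of the integrals, and $B_0$ is a nonzero multiple of
$\Lambda_0$. This proves $(i)$ and the assertion about the order.
\end{proof}

Corollary~\ref{shalika} is the case $m=0$, $s_0=0$.

\section{Derivatives and Exceptional \texorpdfstring{$L$}{L}-Factors}\label{s5}

Let $\tau$ be an irreducible generic representation of $G_{2n}$ with parameter
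$\varphi$. Let $d_{\mathrm{ex}}(z;\tau)$ be the order of the pole at $z$ if $z$
is exceptional of some level, and $0$ otherwise. The definition of polar forms
gives
\[
E(\varphi,\eta|\cdot|^{-z})\subset E(\varphi,\eta|\cdot|^{2-z}).
\]
Theorem~\ref{main} therefore shows that
$d_{\mathrm{ex}}(z-2;\tau)\ge d_{\mathrm{ex}}(z;\tau)$. The function
$d_{\mathrm{ex}}$ is bounded and is supported on finitely many progressions
$z-2\Z_{\ge0}$. So the product
\[
L_{\mathrm{ex}}(s,\tau,\wedge^2\otimes\eta^{-1})
=\prod_{z\in\C}\Gamma_\R(s-z)^{d_{\mathrm{ex}}(z;\tau)-d_{\mathrm{ex}}(z+2;\tau)}
\]
is finite and has a pole of order $d_{\mathrm{ex}}(z;\tau)$ at each $z$. As in
\cite{JNY2026,Yad2026}, the least common multiple of finitely many products of
inverse $\Gamma_\R$-factors is the unique such product whose order of vanishing
at each point is the maximum of their orders.

Let $\pi=\tau_1\times\dots\times\tau_r$ be a representation of $G_N$, where each
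$\tau_i$ is a character or, if $F=\R$, some $\delta(a,b)$ with $a>b$. We call
$\pi$ \emph{separated} if the classes $c_i\in\C/\Z$ of the exponents of the
$\tau_i$ are distinct. Let $\mathcal D(\pi)$ be the set of products
$\tau_1'\times\dots\times\tau_r'$ of positive even degree in which each
$\tau_i'$ is equal to $\tau_i$, or is omitted, or, when $\tau_i=\delta(a,b)$, is
one of the two characters of exponent $a$. By \eqref{genC} and \eqref{genR},
$\pi$ and all these products are irreducible and generic.

A representation in general position in the sense of Chang and Cogdell
\cite{CC1999} is separated. Its archimedean derivatives are computed in
\cite[Section~5]{JNY2026} for $F=\R$ and in \cite[Section~5]{Yad2026} for $F=\C$,
and their constituents of positive even degree are the elements of
$\mathcal D(\pi)$. This identification is not used in the following proof.

\begin{proof}[Proof of Theorem~\ref{factorization}]
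Both sides are finite products of inverse $\Gamma_\R$-factors, so it suffices to
compare their orders at each point. After twisting $\eta$, we take the point to
be $0$. Let $d$ be the order of the pole at $0$ of
\begin{equation}\label{product}
L(s,\wedge^2\phi\otimes\eta^{-1})
=\prod_iL(s,\wedge^2\tau_i\otimes\eta^{-1})
\prod_{i<j}L(s,\tau_i\otimes\tau_j\otimes\eta^{-1}).
\end{equation}

Let $\tau\in\mathcal D(\pi)$. Suppose that $\tau_i=\delta(a,b)$ is replaced in
$\tau$ by a character, and that the factor of $\tau'_i\otimes\tau'_j$ has a pole.
This pole is simple, and $a+a'\le\alpha$, where $a'$ is the largest exponent of
$\tau_j$. Then the factor of $\tau_i\otimes\tau_j$ also has a pole. Comparing
factor by factor, we get $d_{\mathrm{ex}}(0;\tau)\le d$.

It remains to attain equality when $d\ge1$. A pole of the factor indexed by $i$
in \eqref{product} requires $2c_i=\alpha$ in $\C/\Z$, and a pole of the factor
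indexed by $(i,j)$ requires $c_i+c_j=\alpha$. Since $\pi$ is separated, each
index occurs in at most one factor with a pole. Omit the $\tau_i$ that occur in
none, and treat the factors with a pole as follows.
\begin{itemize}
\item For a single $\delta(a,b)$, or a pair of characters, keep the blocks. Their
parameter has dimension two, so a nonzero polar form on it is nondegenerate.
\item For a pair $\delta(a,b)$, $\delta(a',b')$, keep both blocks. The pole
implies $a+b'\le\alpha$ and $b+a'\le\alpha$. Pair the weight $(a,b)$ with
$(b',a')$ and extend by equivariance under $y$. This gives a nondegenerate polar
form.
\item For a pair $\delta(a,b)$, $\chi(t,\zeta)$, the pole is simple and
$a+t\le\alpha$. Replace $\delta(a,b)$ by $\chi(a,y_\eta\zeta^{-1})$. The resulting
pair of characters still has a simple pole, and hence a nondegenerate polar form.
\end{itemize}
Let $\tau\in\mathcal D(\pi)$ be the product so obtained. Its $L$-factor has a pole
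of order $d$ at $0$, and the orthogonal sum of the forms above is a nondegenerate
polar form on its parameter. By Lemma~\ref{order} and Theorem~\ref{main},
$d_{\mathrm{ex}}(0;\tau)=d$.
\end{proof}

\end{document}
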